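\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{\mathcal{CB}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Operator $p$-compactness, adjoints and biduals]{Operator $p$-compact mappings, their adjoints\\ and the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operator $p$-compact norm of a mapping is an infimum over matrices with entries in its codomain. For $p<\infty$ we show that it equals the completely $p$-summing norm of the adjoint whenever the codomain has the completely metric approximation property. This formula holds for arbitrary codomains if and only if $p=2$. We also settle the regularity problem for these ideals: operator $p$-compactness always descends from the bidual of the codomain if and only if $p=2$. As an application, the Chevet--Saphar operator space tensor norm $d_p^o$ is not left accessible when $p\ne1,2$.
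\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Grothendieck \cite{Gro55}, the compact subsets of a Banach space can be trapped inside closed convex hulls of null sequences. Sinha and Karn \cite{SK} built a scale of compactness notions on this fact. They call a mapping $T:\mathbf X\to\mathbf Y$ \emph{$p$-compact} if some $(y_n)\in\ell_p(\mathbf Y)$ satisfies
$$
T(B_{\mathbf X})\subset\Big\{\sum_n\alpha_ny_n:\ \n{(\alpha_n)}_{\ell_{p'}}\le1\Big\},
$$
and the norm $\kappa_p(T)$ is the infimum of $\n{(y_n)}_{\ell_p(\mathbf Y)}$. Two properties make this norm manageable \cite{PP,DPS,GLT,Pietsch}. First, it can be read off from the $p$-summing norm of the adjoint, without looking for any sequence:
\begin{equation}\label{eq:banach}
\kappa_p(T)=\pi_p(T')\qquad\text{for every $p$-compact }T.
\end{equation}
Second, the ideal is \emph{regular}: a mapping into $\mathbf Y$ which is $p$-compact as a mapping into $\mathbf Y''$ is already $p$-compact.

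Operator $p$-compact mappings were introduced by Ch\'avez-Dom\'inguez, Dimant and Galicer \cite{CDG1}, extending Webster's operator compact mappings \cite{Webster}. The main theorem of \cite{CDG1} describes their ideal $\K_p^o$ geometrically. For a mapping $T:E\to F$ between operator spaces,
\begin{equation}\label{eq:kpo}
\kappa_p^o(T)=\inf\big\{\n{y}_{S_p[F]}:\ T(\B_E)\subset\Theta^y(\B_{S_p'})\big\},
\end{equation}
where $\B_E$ is the matrix unit ball of $E$ and $\Theta^y(\sigma)=\sum\sigma_{ij}y_{ij}$. The same authors returned to adjoints and biduals in \cite{CDG2}. There they proved regularity when $E$ is $N$-maximal and $F$ is locally reflexive, and left the general case open. They also answered a question of Webster by showing that $\K_\infty^o$ is not closed in the $\cb$-norm. Thus the analogue of \eqref{eq:banach} fails for $p=\infty$, for reasons of exactness.

Our purpose is to find out precisely how far \eqref{eq:kpo} can be improved in these two directions. Let $p<\infty$ and let $\pi_p^o$ be Pisier's completely $p$-summing norm. If $F$ has the completely bounded approximation property with constant $\beta$, we prove that every operator $p$-compact $T:E\to F$ satisfies
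\begin{equation}\label{eq:intro}
\pi_p^o(T')\le\kappa_p^o(T)\le\beta\,\pi_p^o(T').
\end{equation}
For $\beta=1$ this replaces the infimum in \eqref{eq:kpo} by an intrinsic quantity. For arbitrary $E$ and $F$ we deduce that $\kappa_p^o(T)$ is the infimum of $\kappa_\infty^o(A)\pi_p^o(S')$ over all factorizations $T=AS$.

One would like to have \eqref{eq:banach} and regularity with no hypothesis at all. Our main result, Theorem \ref{thm:main}, says that each of them holds \emph{if and only if $p=2$}. For every other $p\in[1,\infty]$, the linear growth in $\beta$ in \eqref{eq:intro} cannot be reduced, and there is a mapping from $S_1$ into a $c_0$-sum of spaces $S_p^N$ which is operator $p$-compact only when regarded as a mapping into the bidual. Of the two hypotheses in the regularity theorem of \cite{CDG2}, we show that local reflexivity can be removed, while the counterexample shows that the hypothesis on the domain cannot. We also answer the question, raised at the end of \cite{CDG1}, of whether $d_p^o$ is left accessible: for $p\neq1,2$ it is not.

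The proof of \eqref{eq:intro} rests on Junge's Fubini theorem \cite{JungeFubini}. The obstruction for $p\ne2$ is the one discovered by Lafforgue and de la Salle \cite{LdlS} in their work on noncommutative $L_p$-spaces without the completely bounded approximation property. We need it in a particular discrete form, which we prove from scratch. Our way of turning a failure of approximation into counterexamples for ideals follows the Banach space work of Figiel and Johnson \cite{FJ} and Reinov \cite{Reinov}. A related dichotomy, which we do not use, is the recent theorem of Huang and Xu \cite{HX} that $S_p$ has the uniform approximation property only for $p=2$.

Section \ref{sec:prelim} fixes notation and records the results we quote. Section \ref{sec:summing} contains \eqref{eq:intro} and the factorization formula. Section \ref{sec:bidual} gives the positive results on regularity and treats $p=2$. In Section \ref{sec:groups} we construct a sequence of measures on a linear group, and in Section \ref{sec:counter} we use it to obtain the counterexamples and the main theorem. A few questions close the paper.

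\section{Preliminaries}\label{sec:prelim}

We refer to \cite{ER,PisierBook} for operator spaces, which are assumed to be complete. The dual of $E$ is $E'$, the canonical embedding into the bidual is $\iota_E$, and $u_k$ is the $k$-th amplification of a mapping $u$. The space $F$ has the \emph{$\beta$-CBAP} if its identity is a pointwise limit of finite rank mappings of $\cb$-norm at most $\beta$. The case $\beta=1$ is the completely metric approximation property (CMAP). We call $E$ \emph{$N$-maximal} if it is a complete 1-quotient of some $\ell_1(I;S_1^N)$.

Schatten classes are paired by $\langle a,b\rangle=\sum a_{ij}b_{ij}$, and $S_\infty$ is the space of compact operators. Matrix units are denoted by $\epsilon_{ij}$. The matrix $(\epsilon_{ij})_{i,j\le N}$ has norm one in $M_N(S_1)$. We use the following properties of the spaces $S_p[E]$, all from \cite[Chap.~1]{Pisier}.
\begin{enumerate}
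\item[(S1)] Every element of $S_p[E]$ is the limit of its truncations. For $u:E\to F$ we have $\n{u}_{\cb}=\sup_k\|id\otimes u:S_p^k[E]\to S_p^k[F]\|$, and $id\otimes u$ is isometric if $u$ is completely isometric.
\item[(S2)] $\n{y}_{S_p[E]}$ is the infimum of $\n{a}_{S_{2p}}\n{z}_{S_\infty[E]}\n{b}_{S_{2p}}$ over all ways of writing $y=a\cdot z\cdot b$, and likewise in $S_p^k[E]$.
\item[(S3)] $S_p^k[E]'=S_{p'}^k[E']$ and $S_p^k[S_p]=S_p(\ell_2^k\otimes\ell_2)$. If $p<\infty$, then $\n{y_1\oplus y_2}^p=\n{y_1}^p+\n{y_2}^p$.
\end{enumerate}

By \cite[Rem.~3.10 and Thm.~3.11]{CDG1}, a mapping is operator $p$-compact exactly when the set in \eqref{eq:kpo} is nonempty, and then \eqref{eq:kpo} holds. Each $\K_p^o(E,F)$ is a Banach space containing the finite rank mappings, and $\kappa_p^o$ has the ideal property \cite[Sec.~3]{CDG1}.

The completely $p$-summing norm of $u:X\to Z$ is
$$
\pi_p^o(u)=\sup_k\|id\otimes u:S_p^k\otimes_{\min}X\to S_p^k[Z]\|.
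$$
In particular $\pi_\infty^o=\n{\cdot}_{\cb}$. A matrix $y\in S_p[X']$ defines a mapping $\widehat y:X\to S_p$ by $\widehat y(x)=(y_{ij}(x))$. An element of $S_p^k\otimes_{\min}X$ is a completely bounded mapping $X'\to S_p^k$, so (S1) and (S3) give $\n{\widehat y}_{\cb}\le\pi_p^o(\widehat y)\le\n{y}$. We regard $S_p[F]$ as a subspace of $S_p[F'']$.

\begin{definition}
A matrix $y\in S_p[X']$ \emph{dominates} $u:X\to Z$ if $u=V\widehat y$ for some complete contraction $V:\widehat y(X)\to Z$.
\end{definition}

By (S1), this means that $\|(id\otimes u)x\|_{S_p^k[Z]}\le\|(id\otimes\widehat y)x\|_{S_p^k[S_p]}$ for all $k$ and all $x\in S_p^k[X]$. The next lemma is the usual dual form of \eqref{eq:kpo}; compare \cite[Sec.~4]{CDG2}.

\begin{lemma}\label{lem:dom}
Let $T:E\to F$ and $y\in S_p[F]$. Then $T(\B_E)\subset\Theta^y(\B_{S_p'})$ if and only if $y$ dominates $T'$. Consequently
$$
\pi_p^o(T')\le\kappa_p^o(\iota_FT)\le\kappa_p^o(T).
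$$
\end{lemma}

\begin{proof}
Assume the inclusion. Pairing both sides with $\phi\in M_k(F')$ gives $\|(T')_k\phi\|\le\|\widehat y_k\phi\|$. Conversely, let $T'=V\widehat y$ and $x\in B_{M_k(E)}$. View $x$ as a complete contraction $E'\to M_k$. By the Arveson--Wittstock theorem, $xV$ extends to a complete contraction $\sigma\in\CB(S_p,M_k)=M_k(S_p')$. Testing against $F'$ shows that $(\Theta^y)_k\sigma=T_kx$.

Finally, if $y\in S_p[F'']$ dominates $(\iota_FT)'$, then it dominates the restriction $T'$. Hence $\pi_p^o(T')\le\pi_p^o(\widehat y)\le\n{y}$.
\end{proof}

We will rely on two deeper results. The first is the noncommutative Pietsch theorem.

\begin{theorem}[Pisier {\cite[Thm.~5.1]{Pisier}}]\label{thm:pisier}
Let $1\le p<\infty$ and let $u:X\to Z$ satisfy $\pi_p^o(u)\le1$. There are finite matrices $y_\alpha$ in the unit ball of $S_p[X']$ and an ultrafilter $\U$ such that
$$
\|(id\otimes u)x\|_{S_p^k[Z]}\le\lim_{\U}\|(id\otimes\widehat y_\alpha)x\|_{S_p^k[S_p]}\qquad(k\in\N,\ x\in S_p^k[X]).
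$$
\end{theorem}

In \cite{Pisier} the role of $\widehat y_\alpha$ is played by $x\mapsto a_\alpha\pi(x)b_\alpha$, where $\pi$ is a multiple of an embedding $X\subset\mathcal B(H)$ and $a_\alpha,b_\alpha$ lie in the unit ball of $S_{2p}$. To get the form above, approximate $a_\alpha,b_\alpha$ by finite rank operators and use (S2). A standard consequence \cite[Chap.~5]{Pisier} is that a completely $p$-summing mapping into $\mathcal B(K)$ extends to any larger operator space with the same $\pi_p^o$-norm.

\begin{theorem}[Junge \cite{JungeFubini}]\label{thm:junge}
Let $1\le p<\infty$. For $r=1,\dots,d$, let $(a_r(i))_i$ and $(b_r(j))_j$ be bounded sequences in $S_p$. For any ultrafilters $\U,\U'$ on $\N$,
$$
\lim_{i,\U}\lim_{j,\U'}\Big\|\sum_ra_r(i)\otimes b_r(j)\Big\|_{S_p(\ell_2\otimes\ell_2)}=\lim_{j,\U'}\lim_{i,\U}\Big\|\sum_ra_r(i)\otimes b_r(j)\Big\|_{S_p(\ell_2\otimes\ell_2)}.
$$
\end{theorem}

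\section{Mappings with completely $p$-summing adjoint}\label{sec:summing}

For a finite-dimensional Banach space, \eqref{eq:banach} comes from approximating a Pietsch measure by a finitely supported one. The corresponding task here is to replace the ultrafilter in Theorem \ref{thm:pisier} by a single matrix, uniformly over all matrix levels. Junge's theorem supplies the compactness required for this. For mappings between matrix algebras the conclusion goes back to \cite{JungeHab}.

\begin{proposition}\label{prop:fd}
Let $1\le p<\infty$, let $X$ be finite-dimensional, and let $u:X\to Z$ satisfy $\pi_p^o(u)\le1$. For every $\varepsilon>0$, $u$ is dominated by a finite matrix in $S_p[X']$ of norm at most $1+\varepsilon$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the disjoint union of the unit balls of the spaces $S_p^k[X]$. For a finite matrix $y\in S_p[X']$ put $f_y(x)=\|(id\otimes\widehat y)x\|^p$. The set $\mathcal D=\{f_y:\n{y}\le1\}$ is bounded in $\ell_\infty(\Omega)$. It is convex by (S3), since
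$$
tf_{y_1}+(1-t)f_{y_2}=f_y\qquad\text{for }y=t^{1/p}y_1\oplus(1-t)^{1/p}y_2.
$$

Fix a basis $(\xi_r)$ of $X$. Writing $x=\sum_ra_r\otimes\xi_r\in\Omega$, we have $f_y(x)=\|\sum_ra_r\otimes\widehat y(\xi_r)\|^p$. The elements $a_r$ and $\widehat y(\xi_r)$ are bounded in $S_p$ independently of $x\in\Omega$ and of $y$ in the unit ball. So, by Theorem \ref{thm:junge},
$$
\lim_i\lim_jf_i(x_j)=\lim_j\lim_if_i(x_j)
$$
for all sequences $(f_i)$ in $\mathcal D$ and $(x_j)$ in $\Omega$ for which both sides exist. By Grothendieck's double limit criterion \cite{Gro52}, $\mathcal D$ is relatively weakly compact in $\ell_\infty(\Omega)$.

Take $(y_\alpha)$ and $\U$ from Theorem \ref{thm:pisier}. The pointwise limit $\lim_\U f_{y_\alpha}$ is then a weak limit, and so it lies in the norm closure of the convex set $\mathcal D$. Given $\delta>0$, we obtain a finite matrix $y$ with $\n{y}\le1$ and
$$
\|(id\otimes u)x\|^p\le f_y(x)+\delta\n{x}^p\qquad(k\in\N,\ x\in S_p^k[X]).
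$$
Since $X$ is finite-dimensional, its identity is dominated by some finite matrix $y_0$: any large multiple of a matrix with injective $\widehat y_0$ will do. Then $y\oplus\delta^{1/p}y_0$ dominates $u$, and its norm is at most $(1+\delta\n{y_0}^p)^{1/p}$.
\end{proof}

\begin{theorem}\label{thm:cbap}
Let $1\le p<\infty$ and suppose that $F$ has the $\beta$-CBAP, witnessed by a net $(P_\alpha)$. A mapping $T:E\to F$ is operator $p$-compact if and only if $\pi_p^o((T-P_\alpha T)')\to0$. In that case
$$
\pi_p^o(T')\le\kappa_p^o(T)\le\beta\,\pi_p^o(T').
$$
In particular, $\kappa_p^o(T)=\pi_p^o(T')$ if $F$ has the CMAP.
\end{theorem}

\begin{proof}
For a finite-dimensional codomain the two norms agree, by Lemma \ref{lem:dom} and Proposition \ref{prop:fd}. Regarding $P_\alpha T$ as a mapping into $P_\alpha(F)$, we get $\kappa_p^o(P_\alpha T)\le\beta\,\pi_p^o(T')$.

Let $y\in S_p[F]$ dominate $T'$. Then $y-(id\otimes P_\alpha)y$ dominates $(T-P_\alpha T)'$, and it tends to zero by (S1). So $P_\alpha T\to T$ in $\K_p^o(E,F)$. This proves the estimate and the necessity of the condition.

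Conversely, suppose the condition holds. Applying the estimate to the finite rank mappings $P_\alpha T-P_\gamma T$, we see that $(P_\alpha T)$ is a Cauchy net in $\K_p^o(E,F)$. Its limit must be $T$.
\end{proof}

The theorem is false for $p=\infty$, already for $E=F=S_\infty$, by the solution of Webster's problem in \cite[Sec.~3]{CDG2}.

The definition of $\K_p^o$ in \cite{CDG1} asks for a factorization involving a completely right $p$-nuclear mapping. We now show, with no assumption on the spaces, that nuclearity can be traded for a summing condition on the adjoint. Related factorization and composition results appear in \cite[Thm.~3.15 and Sec.~6]{CDG2}.

\begin{theorem}\label{thm:factor}
Let $1\le p<\infty$. A mapping $T:E\to F$ is operator $p$-compact if and only if $T=AS$, where $A$ is operator compact and $S'$ is completely $p$-summing. Moreover,
$$
\kappa_p^o(T)=\inf\{\kappa_\infty^o(A)\,\pi_p^o(S'):\ T=AS\}.
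$$
\end{theorem}

\begin{proof}
Suppose that $T(\B_E)\subset\Theta^y(\B_{S_p'})$, and write $y=a\cdot z\cdot b$ as in (S2). Using (S2) and truncations, $y_0=a\cdot(\epsilon_{ij})\cdot b$ belongs to $S_p[S_1]$ and has norm at most $\n{a}_{S_{2p}}\n{b}_{S_{2p}}$. Also $\Theta^y=\Theta^z\Theta^{y_0}$. Write $\Theta^z=A\rho$, where $\rho:S_1\to S_1/\ker\Theta^z$ is the quotient mapping. Then $A$ is injective and $z$ dominates $A'$, so $\kappa_\infty^o(A)\le\n{z}$. The mapping $S=A^{-1}T$ sends $\B_E$ into $\rho\Theta^{y_0}(\B_{S_p'})$, and therefore $\pi_p^o(S')\le\n{y_0}$.

For the converse, let $T=AS$ with $\pi_p^o(S')\le1$ and $\kappa_\infty^o(A)<1$. Write $A'=V\widehat z$, where $\n{z}_{S_\infty[F]}<1$ and $V$ is a complete contraction on a subspace of $S_\infty$. Embed $E'$ in some $\mathcal B(K)$ and extend $S'V$ to $w:S_\infty\to\mathcal B(K)$ with $\pi_p^o(w)\le1$. Decompose $z=\sum_lz_l$ with $z_l\in M_{n_l}(F)$ and $\sum_l\n{z_l}<1$.

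The restriction of $w$ to $M_{n_l}$ is the adjoint of a mapping $R_l:S_1(K)\to S_1^{n_l}$, and $\kappa_p^o(R_l)\le1$ by Theorem \ref{thm:cbap}. Hence $R=\sum_l\Theta^{z_l}R_l$ satisfies $\kappa_p^o(R)<1$. Its adjoint is $w\widehat z$, that is, $T'$ followed by the embedding $E'\subset\mathcal B(K)$. Any matrix dominating $R'$ thus dominates $T'$, and $\kappa_p^o(T)<1$.
\end{proof}

\section{Operator $p$-compactness in the bidual}\label{sec:bidual}

In Banach spaces one passes from $F''$ to $F$ by local reflexivity. For the matrices occurring in \eqref{eq:kpo}, Goldstine's theorem is enough, because $S_p^n[F]''=S_p^n[F'']$ for every $F$.

Fix $1\le p\le\infty$. For a finite-dimensional subspace $Z\subset E'$, identify $Z\otimes F$ with the space of mappings $E\to F$ whose adjoints take values in $Z$. Let $\mathcal C_Z$ be the closure of
$$
\{S':\ S\in Z\otimes F,\ \kappa_p^o(S)\le1\}
$$
among the linear mappings $F'\to Z$, for the topology of pointwise convergence. This set is absolutely convex.

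\begin{lemma}\label{lem:goldstine}
\begin{enumerate}
\item[(a)] If $S\in Z\otimes F$ and $S'\in\mathcal C_Z$, then $\kappa_p^o(S)\le1$.
\item[(b)] If $u:F'\to Z$ is dominated by a finite matrix in the unit ball of $S_p[F'']$, then $u\in\mathcal C_Z$.
\item[(c)] If $\n{y}_{S_p[F'']}\le1$ and $V:S_p\to Z$ is a complete contraction, then $V\widehat y\in\mathcal C_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $(Z\otimes F,\kappa_p^o)$ is isomorphic to $F^{\dim Z}$, and its weak topology is that of pointwise convergence of adjoints. Its unit ball is weakly closed.

(b) Let $u=V\widehat y$ with $y\in S_p^n[F'']$, and put $X_0=\widehat y(F')\subset S_p^n$. Then $y\in X_0\otimes F''$, which is the bidual of the subspace $X_0\otimes F$ of $S_p^n[F]$. So $y$ is the weak$^*$ limit of a net $(y_\gamma)$ in the unit ball of that subspace. Each $V\widehat y_\gamma$ is the adjoint of an element of $Z\otimes F$ and is dominated by $y_\gamma$. Finally, $V\widehat y_\gamma\to u$ pointwise.

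(c) Apply (b) to the truncations of $y$.
\end{proof}

The $N$-maximal case of the next result is proved in \cite{CDG2} for locally reflexive $F$.

\begin{theorem}\label{thm:regular}
Suppose that $p=2$, or that $1\le p\le\infty$ and $E$ is $N$-maximal. Let $F$ be any operator space. If $T:E\to F$ and $\iota_FT$ is operator $p$-compact, then so is $T$, and $\kappa_p^o(T)=\kappa_p^o(\iota_FT)$. When $p=2$, $T$ is moreover a $\kappa_2^o$-limit of finite rank mappings.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dom}, composing on the right with a complete 1-quotient does not change $\kappa_p^o$. In the $N$-maximal case we may therefore take $E=\ell_1(I;S_1^N)$. Let $y\in S_p[F'']$ dominate $(\iota_FT)'$, and hence $T'$. We claim that there are complete contractions $V,V_\alpha:S_p\to E'$ such that
\begin{itemize}
\item $T'=V\widehat y$ and $V_\alpha\to V$ pointwise;
\item $V_\alpha$ has finite rank, and $V_\alpha\widehat y=T_\alpha'$ for some $T_\alpha:E\to F$.
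\end{itemize}

If $E'=\ell_\infty(I;M_N)$, then $V$ exists by injectivity. For a finite partition $\alpha=\{I_j\}$ of $I$ with chosen points $i_j\in I_j$, put $P_\alpha x=\sum_j1_{I_j}x(i_j)$. These are weak$^*$ continuous finite rank complete contractions on $E'$, and they converge pointwise to the identity under refinement. Take $V_\alpha=P_\alpha V$.

If $p=2$, every contraction on $S_2$ is completely contractive, since $S_2$ is the operator Hilbert space \cite{Pisier}. So we can extend $V$ from $\widehat y(F')$ by means of the orthogonal projection onto its closure. For $x\in E$, define $\xi_x\in S_2$ by $(V\eta)(x)=(\eta\,|\,\xi_x)$. Choose $(x_n)$ so that the vectors $\xi_{x_n}$ span a dense subspace of $(\ker V)^\perp$. Let $P_n$ be the orthogonal projection onto the span of the first $n$ of them, and take $V_n=VP_n$. Since $(\widehat y\phi\,|\,\xi_x)=\phi(Tx)$, the mapping $V_n\widehat y$ is an adjoint. This proves the claim.

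Given $\varepsilon>0$, write $y=y^0+y^1$ with $y^0\in S_p^n[F'']$ and $\|y^1\|<\varepsilon$. For large $\alpha,\gamma$ we have $\|(V_\alpha-V_\gamma)|_{S_p^n}\|_{\cb}\|y^0\|<\varepsilon$. Let $Z$ be the sum of the ranges of $V_\alpha$ and $V_\gamma$. By parts (b) and (c) of Lemma \ref{lem:goldstine},
$$
(T_\alpha-T_\gamma)'=(V_\alpha-V_\gamma)\widehat{y^0}+(V_\alpha-V_\gamma)\widehat{y^1}\in\varepsilon\,\mathcal C_Z+2\varepsilon\,\mathcal C_Z=3\varepsilon\,\mathcal C_Z.
$$
By part (a), $(T_\alpha)$ is a Cauchy net in $\K_p^o(E,F)$, and in the same way $\kappa_p^o(T_\alpha)\le\n{y}$. The limit is $T$, because $T_\alpha'\to T'$ pointwise.
\end{proof}

For $p=2$ the approximation hypothesis in Theorem \ref{thm:cbap} is also unnecessary.

\begin{theorem}\label{thm:two}
For all operator spaces $E,F$ and all $T\in\K_2^o(E,F)$, we have $\kappa_2^o(T)=\pi_2^o(T')$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dom} and Theorem \ref{thm:regular}, it suffices to show that $\kappa_2^o(T)\le1$ when $T$ has finite rank and $\pi_2^o(T')\le1$. Put $Z=T'(F')$, and take $(y_\alpha)$ and $\U$ from Theorem \ref{thm:pisier} for $u=T'$. Let $\mathcal H$ be the Hilbert space ultrapower $(S_2)_\U$, and define $j:F'\to\mathcal H$ by $j\phi=(\widehat y_\alpha\phi)_\alpha$.

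The space $S_2^k[S_2]$ is the Hilbertian tensor product $S_2^k\otimes_2S_2$. Hence $T'=Bj$ for a mapping $B:\mathcal H\to Z$, vanishing on $j(F')^\perp$, such that every $id\otimes B:S_2^k\otimes_2\mathcal H\to S_2^k[Z]$ is contractive. Let $\xi_1,\dots,\xi_r$ be an orthonormal basis of $(\ker B)^\perp$. Choose representatives $\xi_i=(\xi_{i,\alpha})_\alpha$ which are orthonormal for each $\alpha$, and put
$$
V_\alpha\eta=\sum_{i=1}^r(\eta\,|\,\xi_{i,\alpha})\,B\xi_i\qquad(\eta\in S_2).
$$
This is a contraction $S_2\to\mathcal H$ followed by $B$, so it is completely contractive by (S1). Moreover $V_\alpha\widehat y_\alpha\to T'$ pointwise along $\U$. By Lemma \ref{lem:goldstine}, $T'\in\mathcal C_Z$ and $\kappa_2^o(T)\le1$.
\end{proof}

\section{Averages over finite subgroups}\label{sec:groups}

We now prepare the counterexamples. The two ideas in this section are borrowed. The gain in Schatten norm inside finite Heisenberg groups underlies the work of Lafforgue and de la Salle \cite{LdlS}; see \cite{dlS} for its interpretation as a Cauchy criterion. Enlarging a product of averages over root subgroups one factor at a time is Oppenheim's method \cite{Oppenheim}.

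Let $\Gamma$ be a group. We view finitely supported measures as elements of the group algebra $\C\Gamma$. For a finite subgroup $H$, let $\nu_H$ be its uniform probability measure and $\lambda_H$ its left regular representation.

\begin{definition}
For $\omega\in\C\Gamma$ and $1\le q\le\infty$, put
$$
|\omega|_q=\inf\sum_l\n{\lambda_{H_l}(\omega_l)}_{S_q}.
$$
The infimum is over all finite decompositions $\omega=\sum_lg_l\,\omega_l\,g_l'$, where $g_l,g_l'\in\Gamma$ and $\omega_l$ is supported on a finite subgroup $H_l$. The Schatten norms are not normalized.
\end{definition}

This is a seminorm, finite because the trivial subgroup is allowed, and it is nonincreasing in $q$. Multiplying by a probability measure on either side does not increase it. It is invariant under anti-automorphisms of $\Gamma$, since up to relabelling these replace each $\lambda_{H_l}(\omega_l)$ by its transpose.

Take $\Gamma=SL_{3d}(\mathbb F_2[t])$, written in $3\times3$ block form with $d\times d$ blocks. Reduction modulo powers of $t$ shows that $\Gamma$ is residually finite. Let $R_a$ be the space of polynomials of degree at most $a$. For $i\ne j$ in $\{1,2,3\}$, consider the matrices which agree with the identity outside the $(i,j)$ block and whose entries in that block lie in $R_a$. They form a finite abelian group, whose uniform measure we call $\nu_{ij}(a)$. If $\{i,j,k\}=\{1,2,3\}$, then $\nu_{ik}(c)$ commutes with $\nu_{ij}(a)$ and with $\nu_{jk}(b)$.

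\begin{lemma}\label{lem:heis}
Let $2<q<\infty$ and $\{i,j,k\}=\{1,2,3\}$. Suppose that $a,b\ge r\ge0$ and that $c,c'\in[r,a+b-r]$. Then
$$
\big|\nu_{ij}(a)\nu_{jk}(b)\big(\nu_{ik}(c)-\nu_{ik}(c')\big)\big|_q\le d^2\,2^{(a+b+1)/q-dr(1/2-1/q)}.
$$
The same bound holds with $\nu_{ij}(a)$ and $\nu_{jk}(b)$ in the opposite order.
\end{lemma}

\begin{proof}
The second assertion follows from the first by applying $g\mapsto g^{-1}$. Assume $c<c'$. The measure $\nu_{ik}(c)$ is a product of $d^2$ commuting measures, one for each entry of the $(i,k)$ block. We change them one at a time.

Fix such an entry, and let $Z\cong R_{a+b}$ be the group of elementary matrices at that position with entry in $R_{a+b}$. Let $X\cong R_a^d$ be the subgroup given by the corresponding row of the $(i,j)$ block, and $Y\cong R_b^d$ the one given by the corresponding column of the $(j,k)$ block. Then $H=XYZ$ is a group of order $|X||Y||Z|$ in which $Z$ is central. The commutator of $x\in X$ and $y\in Y$ is $x\cdot y=\sum_lx_ly_l\in Z$. Since $\nu_{ij}(a)=\nu_{ij}(a)\nu_X$ and $\nu_{jk}(b)=\nu_Y\nu_{jk}(b)$, it is enough to prove
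\begin{equation}\label{eq:heis}
\big\|\lambda_H\big(\nu_X\nu_Y(\nu_{R_c}-\nu_{R_{c'}})\big)\big\|_{S_q}^q\le2^{a+b+1}\,2^{-dr(q/2-1)},
\end{equation}
where $R_c\subset R_{c'}$ are regarded as subgroups of $Z$.

For a character $\chi$ of $Z$, let $f_\chi=|Z|^{-1}\sum_z\chi(z)z$. These are orthogonal central projections in $\C H$. The difference $\nu_{R_c}-\nu_{R_{c'}}$ is the sum of the $f_\chi$ with $\chi$ trivial on $R_c$ but not on $R_{c'}$. There are at most $2^{a+b+1}$ of them. Fix one, write $\chi=(-1)^\ell$ with $\ell$ linear over $\mathbb F_2$, and let $\rho$ be the rank of the bilinear form $\ell(x\cdot y)$. The subgroup $Y_0=\{y:\ell(x\cdot y)=0\text{ for all }x\}$ has index $2^\rho$ in $Y$.

For $y\in Y$ we have $y\nu_Xy^{-1}f_\chi=|X|^{-1}\sum_x\chi(x\cdot y)\,xf_\chi$. This equals $\nu_Xf_\chi$ if $y\in Y_0$, and it is annihilated by $\nu_X$ otherwise. Therefore
$$
(\nu_X\nu_Yf_\chi)(\nu_X\nu_Yf_\chi)^*=\nu_X\nu_Y\nu_Xf_\chi=2^{-\rho}\,\nu_X\nu_{Y_0}f_\chi.
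$$
The element $\nu_X\nu_{Y_0}f_\chi$ is a projection, and its trace in $\lambda_H$ is $|H|/(|X||Y_0||Z|)=2^\rho$. Hence
$$
\n{\lambda_H(\nu_X\nu_Yf_\chi)}_{S_q}^q=2^{-\rho(q/2-1)}.
$$

It remains to check that $\rho\ge dr$. Let $m$ be the least integer with $\ell(t^m)=1$, so that $c<m\le c'$. The set $J=\{s:0\le s\le a,\ 0\le m-s\le b\}$ has $\min(a,b,m,a+b-m)+1\ge r$ elements. The matrix $\big(\ell(t^st^{m-s'})\big)_{s,s'\in J}$ is triangular with ones on the diagonal. So the form $\ell(xy)$ on $R_a\times R_b$ has rank at least $r$. Our form is a direct sum of $d$ copies of it, and \eqref{eq:heis} follows.
\end{proof}

\begin{proposition}\label{prop:cauchy}
Let $2<q\le\infty$. There are a residually finite group $\Gamma$ and finitely supported probability measures $\mu_n$ on $\Gamma$ such that
$$
\max_g\mu_n(g)\to0\qquad\text{and}\qquad\sum_n|\mu_{n+1}-\mu_n|_q<\infty.
$$
\end{proposition}

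\begin{proof}
We may assume $q<\infty$. Take $\Gamma$ as above, with $d(q-2)>6$. When $c\ge a+b$, the product of $\nu_{12}(a)$, $\nu_{23}(b)$ and $\nu_{13}(c)$ is the uniform measure of a finite subgroup, whatever the order of the factors. Define
$$
u_n=\nu_{12}(n)\nu_{23}(n)\nu_{13}(2n),\qquad v_n=\nu_{21}(n)\nu_{32}(n)\nu_{31}(2n),\qquad\mu_n=u_nv_n.
$$
Then $\max\mu_n\le\max u_n\to0$, and matrix transposition exchanges $u_n$ and $v_n$.

Let $n\ge2$. We write $\approx$ when the difference has seminorm at most
$$
\varepsilon_n=d^2\,2^{(3n+3)/q-d(n-2)(1/2-1/q)}.
$$
Let $v$ be either $v_n$ or $v_{n+1}$, so that $v=\nu_{32}(n)v=\nu_{21}(n)v$. We apply Lemma \ref{lem:heis} four times with $r=n-2$, recording the triple $(i,j,k)$ on the right:
\begin{align*}
u_nv&=\nu_{23}(n)\,\nu_{12}(n)\,\nu_{13}(2n)\,\nu_{32}(n)\,v\\
&\approx\nu_{23}(n)\,\nu_{12}(2n)\,\nu_{13}(2n)\,\nu_{32}(n)\,v&&(1,3,2)\\
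&\approx\nu_{23}(n)\,\nu_{12}(2n)\,\nu_{13}(2n+2)\,\nu_{32}(n)\,v&&(1,2,3)\\
&\approx\nu_{23}(n)\,\nu_{12}(n+1)\,\nu_{13}(2n+2)\,\nu_{32}(n)\,v&&(1,3,2)\\
&=\nu_{12}(n+1)\,\nu_{23}(n)\,\nu_{13}(2n+2)\,\nu_{21}(n)\,v\\
&\approx\nu_{12}(n+1)\,\nu_{23}(n+1)\,\nu_{13}(2n+2)\,\nu_{21}(n)\,v&&(2,1,3)\\
&=u_{n+1}v.
\end{align*}
Thus $|u_nv-u_{n+1}v|_q\le4\varepsilon_n$. Transposing the case $v=v_{n+1}$ gives $|u_{n+1}v_n-u_{n+1}v_{n+1}|_q\le4\varepsilon_n$. Together with the case $v=v_n$, this yields $|\mu_{n+1}-\mu_n|_q\le8\varepsilon_n$. The choice of $d$ makes $(\varepsilon_n)$ summable.
\end{proof}

\section{Operator $p$-compact mappings for $p\ne2$}\label{sec:counter}

Until Theorem \ref{thm:main}, we fix $p\in[1,\infty]$ with $p\ne2$ and put $q=\max(p,p')$. Take $\Gamma$ and $(\mu_n)$ from Proposition \ref{prop:cauchy}. Put $\delta_n=\max\mu_n$, $\omega_1=\mu_1$ and $\omega_n=\mu_n-\mu_{n-1}$ for $n\ge2$. Choose finite decompositions $\omega_n=\sum_lg_{n,l}\,\omega_{n,l}\,g_{n,l}'$, with $\omega_{n,l}$ supported on a finite subgroup $H_{n,l}$, such that
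$$
c_n=\sum_l\n{\lambda_{H_{n,l}}(\omega_{n,l})}_{S_q}\qquad\text{satisfies}\qquad C=\sum_nc_n<\infty.
$$

For each $m$, choose a finite quotient $\Gamma\to\Gamma_m$ which is injective on the support of $\mu_m$ and on every $H_{n,l}$ with $n\le m$. Let $N_m=|\Gamma_m|$, let $\lambda_m:\Gamma\to M_{N_m}$ be the permutation representation on $\ell_2(\Gamma_m)$, and let $\tau_m$ be the normalized trace on $M_{N_m}$. Identify $\ell_2$ with $\bigoplus_m\ell_2(\Gamma_m)$ and put $U=\bigoplus_m\lambda_m$. For $f\in S_1$ define
$$
\varphi_f(g)=\langle f,U(g)\rangle,\qquad x_m(f)=\sum_g\mu_m(g)\varphi_f(g)\lambda_m(g).
$$
Then $\n{x_m(f)}_{M_{N_m}}\le\n{f}$ and
$$
\tau_m\big(x_m(f)x_m(f)^*\big)=\sum_g|\mu_m(g)\varphi_f(g)|^2\le\delta_m\n{f}^2.
$$

Let $(f_i)_{i\ge1}$ be dense in $B_{S_1}$, and let $e_m$ be the spectral projection of $\sum_i2^{-i}x_m(f_i)x_m(f_i)^*$ for the interval $[0,2\delta_m]$. By Markov's inequality, $\tau_m(e_m)\ge1/2$. Moreover $\n{e_mx_m(f_i)}^2\le2^{i+1}\delta_m$, so $\n{e_mx_m(f)}\to0$ in operator norm for every $f\in S_1$. We can therefore define
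$$
T:S_1\to F=\Big(\bigoplus_mS_p^{N_m}\Big)_{c_0},\qquad Tf=\big(N_m^{-1/p}e_mx_m(f)\big)_m.
$$
Write $G=F''=(\bigoplus_mS_p^{N_m})_{\ell_\infty}$, and let $Q:G\to G/F$ be the quotient mapping. Coordinatewise we have $\iota_FT=\sum_nT_n$, where
$$
T_nf=\sum_g\omega_n(g)\varphi_f(g)\,w_n(g),\qquad w_n(g)=\big(1_{\{m\ge n\}}N_m^{-1/p}e_m\lambda_m(g)\big)_m\in G.
$$

\begin{lemma}\label{lem:upper}
There is a finite-dimensional subspace $G_n\subset G$, containing the range of $T_n$, such that $\kappa_p^o(T_n:S_1\to G_n)\le c_n$.
\end{lemma}

\begin{proof}
By the triangle inequality it suffices to treat one term $g\,\omega\,g'$ of the decomposition of $\omega_n$. Let $H$ be the corresponding finite subgroup and $k=|H|$. We must bound the norm of
$$
Sf=\sum_{h\in H}\omega(h)\varphi_f(ghg')\,w_n(ghg')
$$
by $\n{\lambda_H(\omega)}_{S_q}$. Consider the matrix $\lambda_H(\omega)=(\omega(st^{-1}))_{s,t\in H}$ and the rank one projection with all entries equal to $1/k$. Call them $a$ and $b$ respectively if $q=p'$, and $b$ and $a$ if $q=p$. In both cases
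$$
a_{st}b_{st}=\omega(st^{-1})/k,\qquad\n{a}_{S_{p'}}\n{b}_{S_p}=\n{\lambda_H(\omega)}_{S_q}.
$$
Thus $S=\Theta^yR$, where
$$
Rf=\big(a_{st}\varphi_f(gst^{-1}g')\big)_{s,t}\in S_{p'}^k,\qquad y=\big(b_{st}w_n(gst^{-1}g')\big)_{s,t}\in S_p^k[G].
$$
The entries of $y$ span a finite-dimensional space. So it is enough to prove that $\n{R}_{\cb}\le\n{a}_{S_{p'}}$ and $\n{y}\le\n{b}_{S_p}$.

For any unitaries $u_s,v_t\in M_N$ and any $1\le r\le\infty$,
\begin{equation}\label{eq:interp}
\Big\|\sum_{s,t}a_{st}\,u_sv_t\otimes\epsilon_{st}\Big\|_{M_N(S_r^k)}\le\n{a}_{S_r}.
\end{equation}
For $r=\infty$, the element on the left is $1\otimes a$ multiplied on both sides by block diagonal unitaries. For $r=1$ we may assume $a_{st}=\xi_s\eta_t$. In $M_N(S_1^k)=\CB(M_k,M_N)$, the element is then the mapping which multiplies $x\otimes1$ by the row $(\xi_su_s)$ and the column $(\eta_tv_t)$. Its $\cb$-norm is at most $\n{\xi}_2\n{\eta}_2$. The remaining cases of \eqref{eq:interp} follow by interpolation. Now $R$ corresponds to the block diagonal element $\sum a_{st}U(gs)U(t^{-1}g')\otimes\epsilon_{st}$ of $\mathcal B(\ell_2)\otimes_{\min}S_{p'}^k$. Applying \eqref{eq:interp} in each block gives $\n{R}_{\cb}\le\n{a}_{S_{p'}}$.

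For $m\ge n$, the restriction of $\lambda_m$ to $H$ is equivalent to $N_m/k$ copies of $\lambda_H$. So for scalar matrices $\gamma_h$ of any size,
$$
\Big\|\sum_h\gamma_h\otimes N_m^{-1/p}e_m\lambda_m(ghg')\Big\|_{S_p}\le\Big\|\sum_h\gamma_h\otimes k^{-1/p}\lambda_H(h)\Big\|_{S_p}.
$$
By (S1) and (S3), $k^{-1/p}\lambda_H(h)\mapsto w_n(ghg')$ defines a complete contraction from a subspace of $S_p^k$ into $G$. It sends $k^{-1/p}\big(b_{st}\lambda_H(s)\lambda_H(t)^*\big)_{s,t}$ to $y$. This last matrix is unitarily conjugate to $k^{-1/p}\,b\otimes1_k$, so its norm is $\n{b}_{S_p}$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $y\in S_p[G]$ and $T(\B_{S_1})\subset\Theta^y(\B_{S_p'})$, then $\|(id\otimes Q)y\|_{S_p[G/F]}\ge1/2$.
\end{lemma}

\begin{proof}
Fix $m$, put $N=N_m$, and let $y_m\in S_p[S_p^N]$ be the $m$-th coordinate of $y$. Let $\epsilon_{ij}\in S_1$ be the matrix units of the block $\ell_2(\Gamma_m)$, and let $A^{ij}\in S_p^N$ be the $m$-th coordinate of $T\epsilon_{ij}$. We compute $\sum_{i,j}(A^{ij})_{ij}$ in two ways.

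First, $\varphi_{\epsilon_{ij}}(g)=\lambda_m(g)_{ij}$, and $\lambda_m(g)$ is a real orthogonal matrix. Hence
$$
\sum_{i,j}(A^{ij})_{ij}=N^{-1/p}\sum_g\mu_m(g)\tr\big(e_m\lambda_m(g)\lambda_m(g)^t\big)=N^{1/p'}\tau_m(e_m)\ge N^{1/p'}/2.
$$
Second, $(\epsilon_{ij})$ lies in the unit ball of $M_N(S_1)$. So $A^{ij}=\Theta^{y_m}\sigma_{ij}$ for some $\sigma$ in the unit ball of $M_N(S_p')$. By (S2), $\n{\sigma}_{S_{p'}^N[S_p']}\le N^{1/p'}$. Our sum is the pairing of $\sigma$ with $y_m$, viewed in $S_p^N[S_p]$, so by (S3) it is at most $N^{1/p'}\n{y_m}$. We conclude that $\n{y_m}\ge1/2$ for every $m$.

It remains to see that $\limsup_m\n{y_m}\le\|(id\otimes Q)y\|$. By density it suffices to check this inequality for an arbitrary finite matrix $y\in S_p^n[G]$. Write $(id\otimes Q)y=a\cdot z\cdot b$ with $\n{z}_{M_n(G/F)}<1$, and lift $z$ to $\widetilde z$ in the unit ball of $M_n(G)$. The entries of $y-a\cdot\widetilde z\cdot b$ lie in $F$, so $\limsup_m\n{y_m}\le\n{a}_{S_{2p}}\n{b}_{S_{2p}}$. Now apply (S2).
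\end{proof}

\begin{theorem}\label{thm:nonregular}
Let $1\le p\le\infty$, $p\ne2$. There are a locally reflexive operator space $F$ with the CMAP and a mapping $T:S_1\to F$ such that $\iota_FT$ is operator $p$-compact but $T$ is not. One can take for $F$ a $c_0$-sum of spaces $S_p^N$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:upper}, $\kappa_p^o(\iota_FT)\le C$. Every $y\in S_p[F]$ satisfies $(id\otimes Q)y=0$, so Lemma \ref{lem:lower} shows that $T$ is not operator $p$-compact. The truncations $D_k:G\to F$ to the first $k$ summands give both the CMAP and the local reflexivity of $F$.
\end{proof}

For $p=\infty$, the space $F$ is a completely complemented subalgebra of $S_\infty$. So there is a mapping $S_1\to S_\infty$ which is not operator compact in Webster's sense, but becomes so as a mapping into $\mathcal B(\ell_2)$.

Next we show that Theorem \ref{thm:cbap} is sharp. We use a renorming in the manner of \cite{FJ}, applied to a space of convergent sequences of the kind considered in \cite{JO}.

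\begin{theorem}\label{thm:sharp}
Let $1\le p\le\infty$, $p\ne2$. There is a constant $C$, depending only on $p$, with the following property. For every $\beta\ge1$ there are a separable operator space $W_\beta$ with the $\beta$-CBAP and a mapping $\widetilde T:S_1\to W_\beta$, which is a $\kappa_p^o$-limit of finite rank mappings, such that
$$
\kappa_p^o(\widetilde T)\ge1/2\qquad\text{and}\qquad\pi_p^o(\widetilde T')\le C/\beta.
$$
\end{theorem}

\begin{proof}
Enlarge the spaces $G_n$ of Lemma \ref{lem:upper} so that they increase and $D_n(G)\subset G_n$. Let $W\subset\ell_\infty(G)$ consist of the norm convergent sequences $(x_k)$ with $x_k\in G_k$ for all $k$. Let $L:W\to G$ be the limit mapping. Define $W_\beta$ to be $W$ with the matrix norms
$$
\n{x}_{M_n(W_\beta)}=\max\big\{\beta^{-1}\n{x}_{M_n(W)},\ \|(QL)_nx\|_{M_n(G/F)}\big\}.
$$
These lie between $\beta^{-1}\n{x}_{M_n(W)}$ and $\n{x}_{M_n(W)}$. The mappings $x\mapsto(x_1,\dots,x_k,x_k,\dots)$ are finite rank complete contractions on $W$ which converge pointwise to the identity. Hence $W_\beta$ is separable and has the $\beta$-CBAP.

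Let $J_n:G_n\to W$ send $x$ to $(0,\dots,0,x,x,\dots)$, the first $x$ being in position $n$. By Lemma \ref{lem:upper}, $\widetilde T=\sum_nJ_nT_n$ converges in $\K_p^o(S_1,W)$ and has norm at most $C$ there. Clearly $L\widetilde T=\iota_FT$.

Suppose that $\widetilde T(\B_{S_1})\subset\Theta^y(\B_{S_p'})$ with $y\in S_p[W_\beta]$. Then Lemma \ref{lem:lower} applies to $(id\otimes L)y$. Since $QL$ is completely contractive on $W_\beta$, we get $\n{y}_{S_p[W_\beta]}\ge1/2$. This is the first inequality.

For the second, consider
$$
\Phi_kx=(x_1,\dots,x_k,D_kLx,D_kLx,\dots).
$$
This is a complete contraction on $W$ with $QL\Phi_k=0$, so $\n{\Phi_k:W\to W_\beta}_{\cb}\le1/\beta$. By Lemma \ref{lem:dom}, the mappings $\Phi_k\widetilde T:S_1\to W_\beta$ satisfy $\pi_p^o((\Phi_k\widetilde T)')\le C/\beta$. If $Lx\in F$, then $\Phi_kx\to x$. Therefore $\Phi_k\widetilde T\to\widetilde T$ pointwise. The bound passes to the limit because, by (S3), the norm of $S_p^n[S_1']$ is weak$^*$ lower semicontinuous.
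\end{proof}

We can now say exactly when the Banach space theory carries over.

\begin{theorem}\label{thm:main}
For $1\le p\le\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $p=2$.
\item[(b)] $\kappa_p^o(T)=\pi_p^o(T')$ for every operator $p$-compact mapping $T$.
\item[(c)] For all $E$ and $F$, $\K_p^o(E,F)$ is closed in the space of mappings with completely $p$-summing adjoint, normed by $T\mapsto\pi_p^o(T')$.
\item[(d)] For all $E$ and $F$, a mapping $T:E\to F$ is operator $p$-compact whenever $\iota_FT$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (d): These are Theorems \ref{thm:regular} and \ref{thm:nonregular}.

(a) $\Rightarrow$ (b): This is Theorem \ref{thm:two}.

(b) $\Rightarrow$ (c): The norm $\kappa_p^o$ is complete.

(c) $\Rightarrow$ (a): Let $p\ne2$ and let $F$ be the $c_0$-sum of the spaces $W_\beta$, $\beta\in\N$. Each summand is completely contractively complemented. By Theorem \ref{thm:sharp}, the two norms are not equivalent on $\K_p^o(S_1,F)$. The open mapping theorem then shows that this space is not closed.
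\end{proof}

For $p=\infty$, statement (c) is Webster's problem, whose negative answer is due to \cite{CDG2}.

We finish with the Chevet--Saphar norm of \cite{CD}. For $u\in X\otimes Y$, it is given by
$$
d_p^o(u)=\inf\Big\{\n{(x_{ij})}_{S_{p'}^n\otimes_{\min}X}\n{(y_{ij})}_{S_p^n[Y]}:\ u=\sum_{i,j=1}^nx_{ij}\otimes y_{ij}\Big\}.
$$
As in the classical theory \cite{DF,CDG3}, left accessibility requires that, for finite-dimensional $Y$, this norm can be computed on finite-dimensional quotients of $X$. In particular it implies
\begin{equation}\label{eq:access}
d_p^o(u)\le c\,\sup_Kd_p^o\big((q_K\otimes id)u\big)\qquad(u\in X\otimes Y,\ \dim Y<\infty)
\end{equation}
with $c=1$. Here $K$ runs over the closed subspaces of finite codimension in $X$, and $q_K:X\to X/K$ is the quotient mapping.

\begin{corollary}\label{cor:access}
If $1<p\le\infty$ and $p\ne2$, there is no constant $c$ for which \eqref{eq:access} holds for all $X$ and $Y$. In particular, $d_p^o$ is not left accessible.
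\end{corollary}

\begin{proof}
Suppose that \eqref{eq:access} holds, and put $r=p'<\infty$. By the definition of $d_p^o$ and (S3), the dual norm of $w:X\to Y'$ as a functional on $X\otimes_{d_p^o}Y$ is $\pi_r^o(w)$.

Let $S:E\to F$ have finite rank and satisfy $\pi_r^o(S')\le1$. Put $X=F'$, $Z=S'(F')$ and $Y=Z'$. Let $\mathcal A$ be the set of all mappings $wq_K$, where $w:X/K\to Z$ has $\pi_r^o(w)\le1$. This set is absolutely convex, because the subspaces $K$ are stable under finite intersections. The supremum in \eqref{eq:access} is the supremum of the pairings of $u$ with elements of $\mathcal A$. By the bipolar theorem, $S'/c$ lies in the pointwise closure of $\mathcal A$.

By Proposition \ref{prop:fd}, each element of $\mathcal A$ is dominated by finite matrices over $(X/K)'\subset F''$ of norm arbitrarily close to one or smaller. Lemma \ref{lem:goldstine}, applied with exponent $r$, gives $\mathcal A\subset\mathcal C_Z$ and then $\kappa_r^o(S)\le c$. So $\kappa_r^o(S)\le c\,\pi_r^o(S')$ for all finite rank mappings, and hence for their $\kappa_r^o$-limits. Since $r\ne2$, this contradicts Theorem \ref{thm:sharp}.
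\end{proof}

\section*{Some final questions}

Our positive results concern norms, as does \eqref{eq:kpo}. Both of the ideals involved also carry operator space structures, which we have not compared.

\begin{question}
Is $T\mapsto T'$ a complete isometry from $\K_2^o(E,F)$ into the space of completely $2$-summing mappings from $F'$ to $E'$?
\end{question}

Corollary \ref{cor:access} gives no information for $p=2$, where accessibility also involves all the matrix levels.

\begin{question}
Is $d_2^o$ left accessible?
\end{question}

Finally, for $p\ne2$ regularity holds for $N$-maximal domains and fails for the domain $S_1$. The duals of the former are exact, while $S_1'=\mathcal B(\ell_2)$ is not.

\begin{question}
Does the conclusion $T\in\K_p^o(E,F)$ of Theorem \ref{thm:regular} hold for every $p$ whenever $E'$ is exact?
\end{question}

\end{document}
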